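\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dia}{$\diamond$}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp Smoothed Analysis of Structured Systems]{Sharp Smoothed Analysis for the Condition Number of Structured Real Polynomial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

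\begin{abstract}
We bound the condition number of a real polynomial system in $n$ variables under a random perturbation confined to a linear space without real base points. In the model of Erg\"ur, Paouris and Rojas, we lower the exponent of the dispersion constant, and that of the inverse noise level, from $2n-2$ to $1$. The estimate is optimal up to a logarithm and a factor polynomial in $n$ and the degree. For Gaussian noise, and for independent coefficients with bounded densities, we prove stronger, linear small ball estimates.
\end{abstract}
\maketitle

\section{Introduction}
Numerical algorithms that count or locate real zeros slow down near systems with a multiple zero. Smoothed analysis \cite{ST} asks how far a small random perturbation moves an input away from such systems. In applications the perturbation has to respect the structure of the equations, and it need not be Gaussian.

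Erg\"ur, Paouris and Rojas \cite{EPR2} treated this setting, with bounds in which the parameters of the structure and of the noise are raised to a power of about $2n$. This paper finds the correct powers. The main results are Theorems \ref{intro1}, \ref{intro2} and \ref{intro3}. We begin with the definitions and the earlier work.

\subsection{How far is a system from being ill-posed?}
Fix $n\ge2$ and degrees $D=(d_1,\dots,d_{n-1})$. Let $H_{d_i}$ be the space of real forms of degree $d_i$ in $n$ variables, and let $H_D$ be the product of these spaces. We write
\[ S=S^{n-1},\qquad d=\max_i d_i,\qquad \cB=d_1\cdots d_{n-1},\qquad \Lambda=n\log(ed). \]
The Euclidean norm (for matrices, the Frobenius norm) is $|\cdot|$. The letters $C,c$ denote positive universal constants that may change from line to line.

\begin{dfn}[Real Condition Number \cite{cucker,M2}]
The Bombieri-Weyl norm of a form $p=\sum c_\alpha x^\alpha$ of degree $k$ is given by $\|p\|_W^2=\sum c_\alpha^2/\binom{k}{\alpha}$. For $P=(p_1,\dots,p_{n-1})\in H_D$ put $\|P\|_W^2=\sum\|p_i\|_W^2$. With $\Delta=\mathrm{diag}(\sqrt{d_i})$, define
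\[ L(P):=\min_{x,v\in S,\ v\perp x}\sqrt{|P(x)|^2+|\Delta^{-1}DP(x)v|^2},\qquad \tk(P):=\frac{\|P\|_W}{L(P)}.\ \text{\dia} \]
\end{dfn}

By \cite[Thm.\ 1.1]{M2}, $L(P)$ is the Bombieri-Weyl distance from $P$ to the set $\Sigma$ of systems with a singular zero in $S$.

\subsection{Structured spaces and the model of randomness}
The notions in this subsection come from \cite{EPR2}.

\begin{dfn}[Dispersion]
Let $E=(E_1,\dots,E_{n-1})$, where $E_i\subseteq H_{d_i}$ is a subspace of dimension $m_i$, and put $m=\dim E=\sum m_i$. Let $\phi_i:\R^n\to\R^{m_i}$ list an orthonormal basis of $E_i$, and put $s_i(x)=|\phi_i(x)|$. Define
\[ \smin:=\min_i\min_S s_i,\qquad \smax:=\max_i\max_S s_i,\qquad \sigma(E):=\max_i\frac{\max_S s_i}{\min_S s_i}. \]
The space $E$ is {\em non-degenerate} if $\smin>0$, and $\sigma(E)$ is its {\em dispersion constant}. \dia
\end{dfn}

We always have $s_i\le1$ on $S$, with equality when $E_i=H_{d_i}$. A random $G=(g_1,\dots,g_{n-1})\in E$ is written as $g_i=\ip{a_i,\phi_i}$, where the vectors $a_i\in\R^{m_i}$ are independent. Each of the following properties is required for all $i$, all unit vectors $\theta$, and all $\tau>0$.
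\begin{enumerate}
\item (Sub-Gaussian) $\Prob(|\ip{a_i,\theta}|\ge\tau)\le2e^{-\tau^2/K^2}$.
\item (Small Ball) $\Prob(|\ip{a_i,\theta}|\le\tau)\le c_0\tau$.
\item (Anti-Concentration) $\Prob(|\ip{a_i,\theta}-y|\le\tau)\le c_0\tau$ for all $y\in\R$.
\end{enumerate}
Taking $\tau=2K$ in the first two shows that $Kc_0\ge1/4$. The coordinates of a single $a_i$ may be dependent.

\subsection{Existing results}
For $E=H_D$, Cucker, Krick, Malajovich and Wschebor studied two invariant models. For centered Gaussian systems they obtained a tail of order $\sqrt{\log t}/t$ beyond a threshold of order $n^{5/2}d^2\sqrt{m\cB}$ \cite{M3}. For uniform perturbations of relative size $\delta$ they obtained a tail of order $n^2dm\cB/(\delta t)$ \cite{M2}. Non-invariant distributions on $H_D$ were treated in \cite{Ng,EPR1}. Tonelli-Cueto and Tsigaridas \cite{TT} treated a single sparse polynomial, whose support contains the constant and linear monomials, with a different condition number.

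For general $E$, the best estimate we know is \cite[Thms.\ 1.14 and 1.16]{EPR2}. It assumes $n\ge3$, a lower bound on $m$, centered noise, and $Q\in E$. It bounds $\Prob(\tk(Q+G)\ge tM_0)$ by $Ct^{-\frac12+\frac1{4\log(ed)}}$, where
\[ M_0=nK\sqrt m\,\bigl(CKc_0d^2\log(ed)\,\sigma(E)\bigr)^{2n-2}\Bigl(1+\frac{\|Q\|_W}{\sqrt nK\log(ed)}\Bigr)^{2n-1}. \]
This formula needs a correction when $\smax$ is very small.

\begin{ex}[Harmonic polynomials]\label{harm}
Let $n=3$ and let $E_1=E_2$ be the harmonic forms of degree $d$. This space is irreducible under $O(3)$. So $s_i$ is constant on $S$, $\sigma(E)=1$, and the $L^2(S)$ and Bombieri-Weyl norms are proportional on $E_i$. The form $\mathrm{Re}(x_1+\sqrt{-1}\,x_2)^d$ is bounded by $1$ on $S$ and has squared Bombieri-Weyl norm $2^{d-1}$. Hence $\smax^2\le(2d+1)2^{1-d}$. Bernstein's inequality on great circles gives $L(P)\le\sqrt{1+d}\,\smax\|P\|_W$ on $E$. Thus every nonzero $P\in E$ has $\tk(P)\ge c\,2^{d/2}/d$, whereas $M_0$ is polynomial in $d$. \dia
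\end{ex}

So a factor $1/\smax$ cannot be avoided. Our bounds contain a single factor $1/\smin$, which equals $\sigma(E)/\smax$ when the spaces $E_i$ coincide.

\subsection{Our Results}
Throughout, $E$ is non-degenerate, $Q\in H_D$ is deterministic, and $P=Q+G$.

\medskip\noindent\textbf{Average and smoothed analysis in the general model}
\begin{thm}\label{intro1}
Let $G$ be sub-Gaussian with constant $K$. Assume either that $G$ has the Anti-Concentration Property with constant $c_0$, or that $Q=0$ and $G$ has the Small Ball Property with constant $c_0$. Then for all $\eps>0$ and $\beta\ge1$,
\begin{equation}\label{mainL}
\Prob(L(P)\le\eps)\le\Lambda^C d\,\cB\,c_0\sqrt{\frac{\beta K\eps}{\smin}}+e^{-\beta^2}.
\end{equation}
Moreover, for
\[ M:=\Lambda^C\,\frac{(d\,\cB Kc_0)^2}{\smin}\Bigl(\sqrt m+\frac{\|Q\|_W}{K}\Bigr) \]
and all $t\ge1$, we have $\Prob(\tk(P)\ge tM)\le2\sqrt{\log(et)/t}$. In particular, $\E\log\tk(P)\le7+\log M$.
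\end{thm}

The bound \eqref{mainL} involves neither $Q$ nor $m$. We need no centering and no lower bound on $m$. Compared with $M_0$, the exponent of $Kc_0$ drops from $2n-2$ to $2$, and $d^{4n-4}$ becomes $d^2\cB^2\le d^{2n}$. For $P=Q+\delta\|Q\|_WG$ with $K=1$, the last factor of $M$ is $\sqrt m+1/\delta$, where \cite[Cor.\ 1.17]{EPR2} has a factor of order $\delta^{-(2n-2)}$. For $E_i=\mathrm{span}(x_1^d,\dots,x_n^d)$, the structure costs $n^{(d-1)/2}$ instead of $n^{(d-1)(n-1)}$.

\medskip\noindent\textbf{Linear estimates for independent coefficients}
\begin{thm}\label{intro2}
Let $a=(a_1,\dots,a_{n-1})\in\R^m$ and $\eps>0$.
\begin{enumerate}
\item If $c_0a$ is a standard Gaussian vector, then
\[ \Prob(L(P)\le\eps)\le\Lambda^Cd^{3/2}\cB\,\frac{c_0\eps}{\smin}. \]
\item If the coordinates of $a$ are independent, with densities at most $c_0$, then the same bound holds with an extra factor $m$.
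\end{enumerate}
\end{thm}

No moments are assumed in the second part. Taking $\eps=W/t$ gives a bound of order $1/t$ for the probability that $\tk(P)\ge t$ and $\|P\|_W\le W$. The first part is a structured, nonlinear analogue of the bound of Sankar, Spielman and Teng \cite{SST} for shifted Gaussian matrices.

\medskip\noindent\textbf{Optimality}
\begin{thm}\label{intro3}
Assume $d\ge2$.
\begin{enumerate}
\item Let $G$ be standard Gaussian on any non-degenerate $E$. For all $\eps>0$,
\[ \sup_{Q\in H_D}\Prob(L(Q+G)\le\eps)\ge c\min\Bigl\{1,\frac{\cB\eps}{d\,\smin}\Bigr\}. \]
\item Let $n\ge3$, $d_1=2$, $0<\varsigma\le1/2$ and $Kc_0\ge C\sqrt n$. There is a space $E$ with $c\varsigma/\sqrt n\le\smin\le\varsigma$ for which the following holds. For every $\eps>0$, some centered $G\in E$ is sub-Gaussian with constant $K$, has the Anti-Concentration Property with constant $c_0$, and satisfies
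\[ \sup_{Q\in H_D}\Prob(L(Q+G)\le\eps)\ge c\min\Bigl\{1,\ \cB c_0\sqrt{\frac{K\eps}{n\,\smin}}\Bigr\}. \]
\end{enumerate}
\end{thm}

Thus for Gaussian noise and {\em every} structure, the worst case probability is $\min\{1,\cB\eps/\smin\}$ up to a factor polynomial in $n$ and $d$. The lower bounds are obtained with $\|Q\|_W\to\infty$, where $\tk(P)=(1+o(1))\|Q\|_W/L(P)$. So the second part shows that the powers of $\cB$, $Kc_0$, $\smin$, $\|Q\|_W$ and $t$ in Theorem \ref{intro1} are simultaneously optimal.

\begin{rem}
Optimality here concerns bounds valid for all $Q\in H_D$. For $Q=0$ and Gaussian noise on all of $H_D$, the dependence on $\cB$ in \cite{M3} is better than ours. We have not optimized the polynomial factors or the logarithm, and we do not know whether the factor $m$ in Theorem \ref{intro2} is necessary. \dia
\end{rem}

\medskip\noindent\textbf{A deterministic consequence} The next statement replaces the power $\delta^{-(2n-2)}$ in \cite[Thm.\ 1.18]{EPR2} by $\delta^{-1}$.
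\begin{cor}\label{approx}
For every nonzero $Q\in H_D$ and $0<\delta\le1$ there is $P\in Q+E$ with $\|P-Q\|_W\le\delta\|Q\|_W$ and $\tk(P)\le\Lambda^Cd^{3/2}\cB\sqrt m/(\delta\smin)$.
\end{cor}

\medskip\noindent\textbf{The method} Following Nguyen \cite{Ng}, the proof in \cite{EPR2} spreads one nearly singular point to a set on which $P$ is small, and then takes a first moment. We keep this scheme but change the set and the measure. The set lies in the zero set of a subsystem, as in the quantitative Sard theory of Vitushkin and Yomdin \cite{YC}. The measure is the total absolute curvature \cite{CL} of an algebraic lift of that zero set. B\'ezout's theorem bounds its total mass, however large $Q$ is. A contact argument of Alexandrov--Bakelman--Pucci type \cite[Ch.\ 3]{CC} bounds the mass of the set from below.

\section{Background and Basic Estimates}
We write $X\lesssim Y$ for $X\le\Lambda^CY$. Since $\Lambda\ge2$, this absorbs constants. We use B\'ezout's theorem in the following form: $n$ polynomial equations in $n$ unknowns have at most as many nonsingular solutions as the product of their degrees.

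P\'olya's theorem \cite{AZ} says that $\{t\in\R:|f(t)|\le\tau^k\}$ has measure at most $4\tau$ when $f$ is monic of degree $k\ge1$. Hence, if $f$ is a real polynomial of degree at most $k$ in which $t^k$ has coefficient $\gamma$, and $\xi$ is standard normal, then
\begin{equation}\label{polya}
\Prob\bigl(|f(\xi)|\ge4^{-k}|\gamma|\bigr)\ge1/2.
\end{equation}

Until the end of Section \ref{sb}, $\phi_i$ may be any vector of forms of degree $d_i$ with $s_i=|\phi_i|\ge\smin$ on $S$. The only anti-concentration we use there is
\begin{equation}\label{SB}
\Prob\bigl(|p_i(x)|\le\tau s_i(x)\bigr)\le c_0\tau\qquad(x\in S,\ \tau>0).
\end{equation}
It holds under either hypothesis of Theorem \ref{intro1}.

We first divide each equation by an element of its own space. Given vectors $b_i\in\R^{m_i}$, put $u_i=\ip{b_i,\phi_i}$, $u=\prod u_i$, and $S^\circ=\{x\in S:u(x)\ne0\}$. On $S^\circ$ define $\psi_i=\phi_i/u_i$, $f_i=p_i/u_i$, and
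\[ F=(f_1,\dots,f_{n-1}),\qquad \chi=\Bigl(x,\frac{\smin}{u_1},\dots,\frac{\smin}{u_{n-1}},\psi_1,\dots,\psi_{n-1}\Bigr). \]
For $v\perp x$ put $|v|_x=|D\chi(x)v|$, so that $|v|_x\ge|v|$. For $h\ge1$ the set
\[ U_h=\{x\in S^\circ:1/h\le|\psi_i(x)|\le h\text{ for all }i\} \]
is compact. For $x\in U_h$ we have $|\chi(x)|\le nh$, and \eqref{SB} gives
\begin{equation}\label{SBf}
\Prob(|f_i(x)|\le\tau)\le hc_0\tau.
\end{equation}

\begin{dfn}
Let $\cA_h(\alpha,\eta)$ be the set of $P\in H_D$ for which there are $x\in U_h$ and a nonzero $v\perp x$ with $|F(x)|\le\alpha$ and $|DF(x)v|\le\eta|v|_x$. We call $(x,v)$ a {\em witness}. Put $\Omega(\eta)=\cA_{8n}(0,\eta)$. These sets are closed, and they depend on $b=(b_i)$. \dia
\end{dfn}

\begin{lem}\label{chart}
For any random $P$ and $\alpha=4n\eps/\smin$,
\[ \Prob(L(P)\le\eps)\le2\sup_b\Prob\bigl(P\in\cA_{4n}(\alpha,2\sqrt d\,\alpha)\bigr). \]
\end{lem}
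\begin{proof}
Fix $P$ with $L(P)\le\eps$, and let $(x,v)$ attain the minimum defining $L(P)$. If the $b_i$ are standard Gaussian, then $1/|\psi_i(x)|$ is the absolute value of a standard normal variable. So $x\in U_{4n}$ with probability at least $1-2(n-1)/(4n)\ge1/2$. In that case $|u_i(x)|\ge\smin/(4n)$, so $|F(x)|\le\alpha$. From
\[ Df_i(x)v=\frac{Dp_i(x)v}{u_i(x)}+\frac{p_i(x)}{\smin}\,D\Bigl(\frac{\smin}{u_i}\Bigr)(x)v \]
we get $|DF(x)v|\le\sqrt d\,\alpha|v|+\alpha|v|_x\le2\sqrt d\,\alpha|v|_x$. Now apply Fubini's theorem.
\end{proof}

From now on $b$ is fixed, with $S^\circ\ne\emptyset$. No constant below depends on it.

\begin{lem}\label{zeros}
If the $p_i$ are independent and satisfy \eqref{SB}, then
\[ \Prob(P\in\Omega(\eta)\setminus\Sigma)\lesssim d\,\cB c_0\eta. \]
\end{lem}
\begin{proof}
Let $C_i$ be the smooth curve of points of $S^\circ$ at which the forms $p_j$, $j\ne i$, vanish and have independent differentials. We measure length with $|\cdot|_x$.

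Consider the spherical curve $\hat\chi=(\chi,1)/|(\chi,1)|$ over $C_i$. Almost every hyperplane through the origin meets it transversally. After multiplication by $u$, the equation of such a hyperplane has degree at most $nd$ in $x$. So there are at most $2nd\,\cB$ intersections, and by Crofton's formula $\hat\chi(C_i)$ has length at most $2\pi nd\,\cB$. Since $|\hat\chi'|\ge|\chi'|/(1+|\chi|^2)$, the length of $C_i\cap U_{9n}$ is $\lesssim d\,\cB$.

Let $(x,v)$ be a witness for $P\in\Omega(\eta)\setminus\Sigma$. Then $DF(x)$ is invertible on $x^\perp$, and its inverse has norm at least $1/\eta$. So for some $i$ the vector $w=DF(x)^{-1}e_i$ has $|w|_x\ge1/(\sqrt n\eta)$. This vector is tangent to $C_i$. Thus $f_i$ vanishes at $x$, and its derivative along $C_i$ is at most $\sqrt n\eta$ in absolute value. It follows that
\[ 1\le\sqrt n\,\eta\,\liminf_{\tau\to0}\ \tau^{-1}\,\mathrm{length}\{y\in C_i\cap U_{9n}:|f_i(y)|\le\tau\}. \]
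Condition on the $p_j$ with $j\ne i$. By Fatou's lemma and \eqref{SBf}, the right side has expectation $\lesssim d\,\cB c_0\eta$. Sum over $i$.
\end{proof}

\section{Operator Norm Type Estimates}
The Euclidean norm of $a_i$ grows with $m_i$. We only need its projections to certain small subspaces, and these are much shorter.

\begin{dfn}
For a polynomial map $\Phi$ on $\R^n$, let $V_\Phi(x,y)$ be the span of the values and the first and second partial derivatives of $\Phi$ at $x$ and at $y$. Put
\[ \|z\|_\Phi:=\sup\{\ip{z,\xi}:\ x,y\in\R^n,\ \xi\in V_\Phi(x,y),\ |\xi|\le1\}. \]
For a rational map written over a common scalar denominator, we apply these definitions to the numerator. \dia
\end{dfn}

This is a seminorm, and $\|z\|_\Phi\le|z|$. By the Leibniz rule, $V_\Phi(x,y)$ contains the values and the first two derivatives of the rational map wherever the denominator is nonzero.

\begin{lem}\label{norm}
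Let $\Phi:\R^n\to\R^k$ have degree at most $N\ge1$, and let $z\in\R^k$ be sub-Gaussian with constant $K$. For $\beta\ge1$, each of the bounds
\[ \|z\|_\Phi\le CKn\beta\sqrt{\log(2N)},\qquad |z|\le CKn\beta\sqrt k \]
fails with probability at most $e^{-\beta^2}/(2n)$.
\end{lem}
\begin{proof}
Let $\mathcal T$ be a symmetric set of unit vectors with covering numbers $J(\theta)$. Dudley's inequality \cite[Thm.\ 8.1.6]{Ve} gives
\[ \sup_{\xi\in\mathcal T}\ip{z,\xi}\le CK\Bigl(\int_0^2\sqrt{\log J(\theta)}\,d\theta+\beta'\Bigr) \]
with probability at least $1-2e^{-\beta'^2}$. We take $\beta'^2=\beta^2+\log(4n)$. The whole sphere has $J(\theta)\le(C/\theta)^k$, which gives the second bound.

For the first, let $\mathcal T$ consist of the unit vectors in the spaces $V_\Phi(x,y)$. These are the normalized nonzero values of a polynomial map of degree at most $N+1$ in $\ell\le6n^2$ variables. Suppose that $J$ points of $\mathcal T$ have mutual distances at least $\theta$. A random hyperplane through the origin separates a given pair with probability at least $\theta/\pi$. Hence some $s=\ell+\lceil2\pi\theta^{-1}\log J\rceil$ hyperplanes avoid the points and separate all pairs.

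By Warren's theorem \cite{Wa}, $s\ge\ell$ polynomials of degree at most $N+1$ in $\ell$ variables have at most $(4e(N+1)s/\ell)^\ell$ strict sign patterns. Therefore $J^{1/\ell}\le CN\theta^{-1}(1+\log J^{1/\ell})$, and so $J\le(CN/\theta)^{2\ell}$. This gives the first bound.
\end{proof}

\section{Small Ball Type Estimates}\label{sb}
Let $\Xi$ be a smooth immersion of a manifold $X$ of dimension $k\ge1$ into a Euclidean space, and let $\zeta$ be a standard Gaussian vector of that space. For a Borel set $Y\subseteq X$, let $\mu(Y)$ be the expected number of critical points of $\ip{\zeta,\Xi}$ in $Y$. We call $\mu$ the {\em curvature measure}. Let $O_y$ be the span of the first and second derivatives of $\Xi$ at $y$.

\begin{lem}\label{curv}
Fix a vector $\nu_0$ and $r,T>0$, and put $\nu=\nu_0+r\zeta$. The probability that $\ip{\nu,\Xi}$ has a critical point $y\in Y$ with $|\mathrm{proj}_{O_y}\nu|\le T$ is at most $(8T/r)^k\mu(Y)$.
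\end{lem}
\begin{proof}
A point $y$ is critical exactly when $\nu$ is normal at $y$. The map $(y,\nu)\mapsto\nu$ on the normal bundle has Jacobian $|\det\mathrm{II}_y(\nu)|$, where $\mathrm{II}_y$ is the second fundamental form. Let $\gamma(y)$ be the maximum of this Jacobian over unit normal vectors. If $\nu$ is normal, then so is $\mathrm{proj}_{O_y}\nu$, and $\mathrm{II}_y(\nu)$ depends only on this projection. So the Jacobian is at most $T^k\gamma(y)$ at the pairs that we count.

The density of $\nu$ has integral at most $(2\pi r^2)^{-k/2}$ over each normal space. By the area formula, the probability is at most $(2\pi)^{-k/2}(T/r)^k\int_Y\gamma$. The same formula gives
\[ \mu(Y)=(2\pi)^{-k/2}\int_Y\E|\det\mathrm{II}_y(\zeta_y)|\,dy, \]
where $\zeta_y$ is standard Gaussian in the normal space. Consider the coordinate of $\zeta_y$ along a unit normal that attains $\gamma(y)$. The determinant is a polynomial of degree at most $k$ in this coordinate, with top coefficient $\pm\gamma(y)$. By \eqref{polya}, its absolute value has expectation at least $8^{-k}\gamma(y)$.
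\end{proof}

We apply this to a lift of the graph of $Q$. Fix $R>0$ and put $F_0=(q_i/u_i)_i$, where $Q=(q_i)_i$. On $S^\circ$ define
\[ \Theta=(\chi,F_0/R),\qquad\Gamma=(\Theta,\Pi),\qquad\Xi=(\Gamma,|\Gamma|^2), \]
where $\Pi(x)$ is the matrix of the orthogonal projection onto $D\Theta(x)(x^\perp)$. These maps are deterministic. For a nonempty $I\subseteq\{1,\dots,n-1\}$ put
\[ X_I=\{x\in S^\circ:p_j(x)=0\text{ for all }j\notin I\}. \]
When these equations are transversal, $X_I$ is a manifold of dimension $|I|$, possibly empty. We then let $\mu_I$ be the curvature measure of $\Xi$ on $X_I$.

\begin{lem}\label{mass}
The map $\Xi$ is rational. Its numerator and denominator have degree at most $Cn^2d$, and the denominator has no zero on $S^\circ$. Moreover $\mu_I(X_I)\le2\cB(Cn^2d)^{|I|}$.
\end{lem}
\begin{proof}
The map $u\Theta$ is polynomial of degree at most $nd$. So the matrix $W=u^2D\Theta\,(\mathrm{Id}-xx^T)$ is polynomial of degree at most $Cnd$, and on $S^\circ$ its kernel is $\R x$. Then $\Pi=W(W^TW+xx^T)^{-1}W^T$, and Cramer's rule gives the first claim.

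Put $k=|I|$. Let $J$ be the matrix whose rows are $x^T$ and the $Dp_j(x)$, $j\notin I$. The matrix
\[ Z=\det(JJ^T)\,\mathrm{Id}-J^T\mathrm{adj}(JJ^T)J \]
is polynomial of degree at most $2nd$. On $X_I$ it is a positive multiple of the tangent projection. By Sard's theorem, all critical points of $\ip{\zeta,\Xi}$ on $X_I$ are almost surely nondegenerate. Take any finite set of them. For generic $w_1,\dots,w_k\in\R^n$, the vectors $Zw_l$ span the tangent space at each of these points. The points are therefore nonsingular solutions of
\[ |x|^2=1,\qquad p_j=0\ \ (j\notin I),\qquad D\ip{\zeta,\Xi}\,Zw_l=0\ \ (1\le l\le k). \]
After clearing denominators, the last $k$ equations have degree at most $Cn^2d$. Apply B\'ezout's theorem.
\end{proof}

We can now prove the central estimate.

\begin{thm}\label{Lthm}
Assume that the $a_i$ are independent, that \eqref{SB} holds, and that $P$ has a density on $H_D$. Let $R\ge1/(4c_0)$, and let $\mathbf N$ be the event $\sum_i\|a_i\|_{\phi_i}\le R$. Then for all $\alpha>0$,
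\[ \Prob\bigl(\mathbf N\cap\{P\in\cA_{4n}(\alpha,2\sqrt d\,\alpha)\}\bigr)\lesssim d\,\cB c_0\sqrt{R\alpha}. \]
\end{thm}
\begin{proof}
Almost surely $P\notin\Sigma$ and all $X_I$ are cut out transversally. Let $\zeta$ be an independent standard Gaussian vector in the target of $\Xi$. By Lemmas \ref{norm} and \ref{mass}, there is $T$ with $21n^2\le T\lesssim1$ such that $\Prob(\|\zeta\|_\Xi\le T)\ge1/2$. Put
\[ r=\sqrt{n\alpha/R},\qquad\eta=38T^2Rr. \]
We may assume $r\le1/(24nT^2\sqrt d)$. Otherwise the claim is trivial, since $c_0R\ge1/4$.

Fix an outcome in $\mathbf N$ for which $P\in\cA_{4n}(\alpha,2\sqrt d\,\alpha)\setminus\Omega(\eta)$. Fix a witness $(x,v)$ with $|v|_x=1$. Then
\[ \|F(x)\|_1\le Rr^2,\qquad|DF(x)v|\le Rr. \]
Write $F=F_0+A\chi$, where the linear map $A$ pairs $a_i$ with the block $\psi_i$. Let $\xi$ be a linear combination of values and first derivatives of $\chi$ at two points $x,y\in S^\circ$. Its $\psi_i$-block lies in $V_{\phi_i}(x,y)$, so
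\begin{equation}\label{A}
|A\xi|\le R|\xi|.
\end{equation}
In particular $|F_0(x)|/R\le r^2+|\chi(x)|\le5n^2$, and hence $|\Gamma(x)|\le10n^2$.

\smallskip\noindent{\em Step 1: a contact point.}
Suppose $\|\zeta\|_\Xi\le T$. For $y\in S^\circ$ put $\varrho(y)=|\Gamma(y)-\Gamma(x)|$ and
\[ \Psi(y)=\frac{\|F(y)\|_1}{R}+\varrho(y)^2+r\ip{\zeta,\Xi(y)-\Xi(x)}. \]
We have $|\Xi(y)-\Xi(x)|\le T\varrho+\varrho^2$ and $rT\le1/2$. Therefore
\[ \Psi(y)\ge\frac{\|F(y)\|_1}{R}+\frac{\varrho^2}{2}-rT^2\varrho\ge\frac{\|F(y)\|_1}{R}+\frac{\varrho^2}{4}-r^2T^4. \]
Since $\varrho\to\infty$ when some $u_i\to0$, the function $\Psi$ attains its minimum at a point $y\in S^\circ$. From $\Psi(y)\le\Psi(x)\le r^2$ we get
\begin{equation}\label{contact}
\|F(y)\|_1\le2T^4Rr^2,\qquad\varrho(y)\le3T^2r\le\frac1{8n}.
\end{equation}
In particular $y\in U_{8n}$.

\smallskip\noindent{\em Step 2: the contact point is not a zero.}
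Let $z=D\Theta(x)v$. By \eqref{A} we have $|DF_0(x)v|\le2R$, so $|z|\le3$. Write $z'=\Pi(y)z=D\Theta(y)v'$ with $v'\perp y$. Since $z=\Pi(x)z$, we have $|z'-z|\le3\varrho(y)\le1/2$. The $\chi$-block of this inequality gives $|v'|_y\ge1/2$. Using both blocks and \eqref{A},
\[ |DF(y)v'-DF(x)v|\le2R|z'-z|\le18T^2Rr. \]
Hence $|DF(y)v'|\le\eta|v'|_y$. As $P\notin\Omega(\eta)$, it follows that $F(y)\ne0$.

\smallskip\noindent{\em Step 3: the contact points have large curvature measure.}
Let $I=\{i:f_i(y)\ne0\}$, which is nonempty, and let $\omega_i$ be the sign of $f_i(y)$ for $i\in I$. By \eqref{contact}, $y$ lies in
\[ Y_I:=\{y'\in X_I\cap U_{8n}:|f_i(y')|\le2T^4Rr^2\text{ for all }i\in I\}. \]
On $X_I$ near $y$, the function $\Psi$ differs by a constant from $\ip{\nu_0+r\zeta,\Xi}$. Here $\nu_0$ is the coefficient vector of
\[ \sum_{i\in I}\omega_i\Bigl(\frac{q_i}{Ru_i}+\frac{\ip{a_i,\psi_i}}{R}\Bigr)-2\ip{\Gamma(x),\Gamma}+|\Gamma|^2, \]
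viewed as a linear form in the coordinates of $\Xi$. For given $I$ and $\omega$, it does not depend on $\zeta$.

The $\psi_i$-block of a vector in $V_\Xi(x',y')$ lies in $V_{\phi_i}(x',y')$. So on $\mathbf N$ the terms with $a_i$ contribute at most $1$ to $\|\nu_0\|_\Xi$, and
\[ \|\nu_0\|_\Xi\le\sqrt n+1+20n^2+1\le T. \]
By the chain rule $O_y\subseteq V_\Xi(y,y)$. Thus $y$ is a critical point of $\ip{\nu_0+r\zeta,\Xi}$ on $X_I$, and $|\mathrm{proj}_{O_y}(\nu_0+r\zeta)|\le2T$.

All of this happens with probability at least $1/2$ over $\zeta$. Applying Lemma \ref{curv} to each pair $(I,\omega)$ gives
\begin{equation}\label{key}
\frac12\le\sum_{I\ne\emptyset}\Bigl(\frac{32T}{r}\Bigr)^{|I|}\mu_I(Y_I).
\end{equation}

\smallskip\noindent{\em Step 4: the first moment.}
The measure $\mu_I$ depends only on the $p_j$ with $j\notin I$. Condition on these. Independence, \eqref{SBf} and Lemma \ref{mass} give
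\[ \E\,\mu_I(Y_I)\le2\cB\,\bigl(Cn^2d\cdot16nc_0T^4Rr^2\bigr)^{|I|}. \]
By Markov's inequality, \eqref{key} has probability at most $4\cB((1+\theta)^{n-1}-1)$, where $\theta\lesssim dc_0Rr$. If $n\theta\le1$, this is at most $8n\theta\cB$. If $n\theta>1$, the bound $8n\theta\cB$ holds trivially. Finally, $\Prob(P\in\Omega(\eta))\lesssim d\,\cB c_0Rr$ by Lemma \ref{zeros}. Since $Rr=\sqrt{nR\alpha}$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{intro1}}
Suppose first that $P$ has a density on $H_D$. Put $R=CKn^2\beta\sqrt{\log(2d)}$ with $C$ large, so that $R\ge K\ge1/(4c_0)$. By Lemma \ref{norm}, the event $\mathbf N$ fails with probability at most $e^{-\beta^2}/2$. Lemma \ref{chart} and Theorem \ref{Lthm} then give \eqref{mainL}.

In general, let $\bar\phi_i$ list an orthonormal basis of $H_{d_i}$, so that $|\bar\phi_i|=1$ on $S$. For $0<\theta\le\smin$, replace $\phi_i$ by $(\phi_i,\theta\bar\phi_i)$ and $a_i$ by $(a_i,K\zeta_i)$, where the $\zeta_i$ are independent standard Gaussian vectors. The resulting system $P^\theta$ has a density on $H_D$. The new vectors are sub-Gaussian with constant $4K$, and each $s_i$ increases by a factor at most $2$.

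To check \eqref{SB}, write $\Prob(|p_i^\theta(x)|\le\tau)=\E h(p_i(x))$, where $h$ is the convolution of $1_{[-\tau,\tau]}$ with a centered Gaussian density. The function $h$ has integral $2\tau$, and its superlevel sets are centered intervals. Applying \eqref{SB} to these intervals gives $\E h(p_i(x))\le c_0\tau/s_i(x)$. So $P^\theta$ satisfies \eqref{SB} with constant $2c_0$.

The first case therefore applies to $P^\theta$, uniformly in $\theta$. Since $L$ is continuous,
\[ \Prob(L(P)\le\eps)\le\liminf_{\theta\to0}\Prob(L(P^\theta)\le2\eps), \]
and \eqref{mainL} follows.

For the condition number take $\beta=\sqrt{\log(et)}$. By Lemma \ref{norm}, outside an event of probability $e^{-\beta^2}$ we have
\[ \|P\|_W\le W:=Cn\beta\,(K\sqrt m+\|Q\|_W). \]
Apply \eqref{mainL} with $\eps=W/(tM)$. If the constant in $M$ is large enough, we obtain
\[ \Prob(\tk(P)\ge tM)\le\frac{\beta}{\sqrt t}+\frac{2}{et}\le\frac{2\beta}{\sqrt t}. \]
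Finally, $\E\log\tk(P)-\log M\le\int_0^\infty2\sqrt{1+s}\,e^{-s/2}\,ds\le7$. \qed

\section{Proof of Theorem \ref{intro2}}
Estimating a condition number through a tube around a hypersurface is the method of \cite{BCL,M2}. Here the discriminant itself cannot serve as the hypersurface, because a system close to $\Sigma$ need not be close to $\Sigma\cap(Q+E)$. We use the boundary of $\Omega(\eta)$ instead.

\begin{lem}\label{res}
For every $\eta>0$ there is a nonzero polynomial $\cR$ on $H_D$, of degree at most $Cn^3d\,\cB$, that vanishes on $\Sigma\cup\partial\Omega(\eta)$.
\end{lem}
\begin{proof}
At a zero $x\in S^\circ$ of $P$, the quadratic form $u^4(|DF(x)v|^2-\eta^2|v|_x^2)$ equals
\[ u^4\Bigl(\sum_i\frac{(Dp_i(x)v)^2}{u_i^2}-\eta^2|D\chi(x)v|^2\Bigr). \]
The matrix $\mathcal Q$ of the latter form is polynomial, of degree at most $Cnd$ in $x$ and $2$ in $P$. Let $h(P,x)$ be the product of
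\[ \det\begin{pmatrix}DP(x)\\x^T\end{pmatrix},\qquad\det\begin{pmatrix}\mathcal Q&x\\x^T&0\end{pmatrix}, \]
and of those forms $s_i^2-64n^2u_i^2$ and $64n^2s_i^2-u_i^2$ that are not identically zero. Then $h$ has degree at most $Cn^2d$ in $x$ and $Cn$ in $P$.

If $P\in\Sigma$, the first determinant vanishes at a zero of $P$. Now let $P\in\Omega(\eta)$ have a witness $(x,v)$ with $h(P,x)\ne0$. Then $x$ is a nonsingular zero in the interior of $U_{8n}$. On $x^\perp$ the form $\mathcal Q$ is nondegenerate and not positive definite, so it takes a negative value. These conditions persist under small changes of $P$, so $P\notin\partial\Omega(\eta)$. Thus every $P\in\Sigma\cup\partial\Omega(\eta)$ has a zero in $S$ at which $h$ vanishes.

The polynomial $h(P,x)h(P,-x)$ is even in $x$. Multiplying its homogeneous parts by powers of $|x|^2$, we get a form $\tilde h(P,\cdot)$ with the same values on $S$. Let $\cR(P)$ be the resultant of $p_1,\dots,p_{n-1},\tilde h(P,\cdot)$. The resultant of $n$ forms vanishes exactly when they have a common complex projective zero. Its degree in the coefficients of one form is the product of the degrees of the others \cite[Ch.\ 13]{GKZ}. This gives the vanishing and the degree bound.

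It remains to show $\cR\ne0$. The complex variety $\{(P,[x]):P(x)=0\}$ is irreducible, of dimension $\dim H_D$. The function $\tilde h$ is not identically zero on it: take a generic $x\in S^\circ$ and a large multiple of a system with a nonsingular zero at $x$. So the locus $\tilde h=0$ has smaller dimension, and its projection misses a generic $P$.
\end{proof}

Tube estimates for uniform measures on balls are in \cite{BCL,BL}. We need versions for our two distributions. The rotation in the Gaussian case is taken from Kane \cite{Ka}.

\begin{lem}\label{tube}
Let $Z\subset\R^m$ be the zero set of a nonzero polynomial $\cR$ of degree at most $N\ge1$. The probability that $\mathrm{dist}(a,Z)\le r$ is at most
\begin{enumerate}
\item $6Nr$, if $a$ is standard Gaussian;
\item $CmN\log(2N)c_0r$, if $a$ has independent coordinates with densities at most $c_0$.
\end{enumerate}
\end{lem}
\begin{proof}
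(1) Let $a'$ be an independent copy of $a$, and put $h(\theta)=\cR(a\cos\theta+a'\sin\theta)$. Almost surely $h$ has at most $2N$ complex zeros modulo $2\pi$. Its law is invariant under real translations. So the least modulus $\varrho$ of a zero satisfies $\Prob(\varrho\le s)\le2Ns/\pi$.

Fix $a\notin Z$ such that $a+tw\in Z$ for a unit vector $w$ and some $0<t\le r$. Let $\gamma_j$ be the Taylor coefficients of $\log(\cR(a+\theta w)/\cR(a))$ at $\theta=0$. Then $|\gamma_j|^{1/j}$ tends to a limit $\ge1/r$ along a subsequence. Let $h_j$ be the Taylor coefficients of $\log(h(\theta)/h(0))$. Each $h_j$ is a polynomial of degree at most $j$ in $\ip{a',w}$, and its top coefficient is $\gamma_j$.

By \eqref{polya} and Fatou's lemma, with probability at least $1/2$ we have $|h_j|\ge4^{-j}|\gamma_j|$ for infinitely many $j$ in the subsequence. In that case $\varrho\le4r$. Hence $\frac12\Prob(\mathrm{dist}(a,Z)\le r)\le8Nr/\pi$.

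(2) Put $\rho=2r$. For a vector $V(t)\not\equiv0$ of polynomials of degree at most $N$, define
\[ \xi_V(t)=|V(t)|^{-2}\sum_{l\ge1}\rho^{2l}\,|V^{(l)}(t)/l!|^2. \]
We claim that if $t$ has density at most $c_0$, then
\begin{equation}\label{oned}
\Prob(\xi_V(t)>\lambda)\le CN\log(2N)c_0\rho/\sqrt\lambda\qquad(0<\lambda\le1).
\end{equation}

First let $V$ be scalar, and put $H(t)=\sum|t-z|^{-1}$, summed over its complex roots $z$. Then $|V^{(l)}/l!|\le|V|H^l$, so $\xi_V>\lambda$ forces $H>y:=\sqrt{\lambda/2}/\rho$. With probability at least $1-2c_0N/y$, no root has $|t-\mathrm{Re}\,z|<1/y$. Roots with $|t-\mathrm{Re}\,z|>2N/y$ contribute at most $y/2$ to $H$. The roots in the intermediate range contribute at most $2c_0N\log(2N)$ in expectation. Markov's inequality gives \eqref{oned}.

For general $V$, put $f=\ip{V,\zeta}$ with $\zeta$ standard Gaussian, and fix $t$. By the Paley--Zygmund inequality, the sum defining $\xi_f(t)$ is at least half of its mean with probability at least $1/12$. Also $|f(t)|\le3|V(t)|$ with probability at least $23/24$. So $\xi_f(t)\ge\xi_V(t)/18$ with probability at least $1/24$, and \eqref{oned} follows from the scalar case.

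Now let $W_j$ be the sum of $(\rho^{|\gamma|}\partial^\gamma\cR(a)/\gamma!)^2$ over the multi-indices $\gamma$ supported in $\{1,\dots,j\}$. Almost surely $W_0=\cR(a)^2>0$. Put $\xi_j=W_j/W_{j-1}-1$. Given all coordinates of $a$ but the $j$th, this has the form $\xi_V$. Integrating \eqref{oned} gives $\E\min\{\xi_j,1\}\le CN\log(2N)c_0\rho$.

If $\cR(a+z)=0$ with $|z|\le r$, then Taylor's formula and Cauchy--Schwarz give
\[ W_0\le(W_m-W_0)\Bigl(\prod_j(1-z_j^2/\rho^2)^{-1}-1\Bigr)\le\frac{W_m-W_0}{3}. \]
Thus $\prod(1+\xi_j)\ge4$, and so $\sum\min\{\xi_j,1\}\ge1$. Apply Markov's inequality.
\end{proof}

\noindent{\bf Proof of Theorem \ref{intro2}:}
Condition \eqref{SB} holds with constant $c_0$ in the first case. It holds with constant $2\sqrt m\,c_0$ in the second, because a unit vector has a coordinate of size at least $m^{-1/2}$. Put $\alpha=4n\eps/\smin$ and $\eta=(4\sqrt d+8n)\alpha$. Fix $b$, and take $\cR$ from Lemma \ref{res}.

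Assume first that $\cR(Q)\ne0$. Then $a\mapsto\cR(Q+G)$ is a nonzero polynomial. Let $Z$ be its zero set. In particular $P\notin\Sigma$ almost surely. Suppose that $P\in\cA_{4n}(2\alpha,4\sqrt d\,\alpha)$ with witness $(x,v)$, and put
\[ a_i'=a_i-f_i(x)\,\psi_i(x)/|\psi_i(x)|^2. \]
Then $|a'-a|\le8n\alpha$, and the corresponding system $P'$ vanishes at $x$. The vector $DF(x)v$ changes by at most $|a'-a||v|_x$, so $P'\in\Omega(\eta)$. Either $P\in\Omega(\eta)$, or the segment from $P$ to $P'$ meets $\partial\Omega(\eta)$. Hence
\[ \Prob\bigl(P\in\cA_{4n}(2\alpha,4\sqrt d\,\alpha)\bigr)\le\Prob(P\in\Omega(\eta))+\Prob(\mathrm{dist}(a,Z)\le8n\alpha). \]
We have $\log(Cn^3d\,\cB)\lesssim1$. So by Lemmas \ref{zeros} and \ref{tube}, the right side is $\lesssim d^{3/2}\cB c_0\alpha$ in the first case and $\lesssim md^{3/2}\cB c_0\alpha$ in the second.

For arbitrary $Q$, choose $Q'$ close to $Q$ with $\cR(Q')\ne0$. Since $U_{4n}$ is compact, we can do this so that $Q+G\in\cA_{4n}(\alpha,2\sqrt d\,\alpha)$ implies $Q'+G\in\cA_{4n}(2\alpha,4\sqrt d\,\alpha)$ for every $G$. Lemma \ref{chart} completes the proof. \qed

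\medskip\noindent{\bf Proof of Corollary \ref{approx}:}
Use Gaussian noise with $c_0=2\sqrt m/(\delta\|Q\|_W)$. By Markov's inequality, $\|G\|_W\le\delta\|Q\|_W$ with probability at least $3/4$. By Theorem \ref{intro2}, $L(P)>\smin/(2\Lambda^Cd^{3/2}\cB c_0)$ with probability at least $1/2$. Take an outcome in both events, and use $\|P\|_W\le2\|Q\|_W$. \qed

\section{Proof of Theorem \ref{intro3}}
Put $B=d_2\cdots d_{n-1}$. Both lower bounds come from placing $B$ shifted copies of one univariate problem on nearby lines.

\begin{lem}\label{zoom}
Let $f$ be a univariate polynomial of degree at most $d_1$, and let $A>0$. There are systems $Q^\lambda\in H_D$, $\lambda>0$, with the following property. Let $G\in H_D$ and $l\in\{0,\dots,B-1\}$. If
\[ t\mapsto f(t)+g_1(t,0,\dots,0,1)+Al \]
has a nondegenerate critical point with value in $(-\eps,\eps)$, then $L(Q^\lambda+G)<\eps$ for all sufficiently small $\lambda$.
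\end{lem}
\begin{proof}
The linear form $\ell(z)=z_2+d_2z_3+d_2d_3z_4+\cdots$ maps the grid $\prod_{j=2}^{n-1}\{0,\dots,d_j-1\}$ bijectively onto $\{0,\dots,B-1\}$. Put
\[ q_1=x_n^{d_1}f\Bigl(\frac{x_1}{x_n}\Bigr)+\frac A\lambda\,x_n^{d_1-1}\ell(x_2,\dots,x_{n-1}),\qquad q_j=\frac1\lambda\prod_{k=0}^{d_j-1}\Bigl(\frac{x_j}{\lambda}-kx_n\Bigr) \]
for $j\ge2$. Substitute $x=(t,\lambda z,1)$. As $\lambda\to0$, the polynomial map $(p_1,\lambda p_2,\dots,\lambda p_{n-1})$ of $(t,z)$ converges coefficientwise. The limit has first component $f(t)+g_1(t,0,\dots,0,1)+A\ell(z)$, and its other components are $\prod_k(z_j-k)$.

Consider the $n-1$ equations saying that the last $n-2$ components and the Jacobian determinant vanish. For the limit map they have a nonsingular solution, given by the critical point and the grid point with $\ell(z)=l$. For small $\lambda$ there is a nearby solution, and there $p_1$ takes a value $y$ with $|y|<\eps$. Subtracting $yx_n^{d_1}$ from $p_1$ produces a system in $\Sigma$. Since $\|x_n^{d_1}\|_W=1$, we get $L(Q^\lambda+G)\le|y|$.
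\end{proof}

\noindent{\bf Gaussian noise.}
A non-degenerate space of linear forms is all of $H_1$, and then $s_i=1$. So after reordering the equations and rotating, we may assume $d_1\ge2$ and $s_1(e_n)=\smin$. Take $A=2\eps$ and $f=\gamma t^2$. For fixed $G$ and large $\gamma$, the polynomial $\gamma t^2+g_1(t,0,\dots,0,1)$ has a nondegenerate critical point, whose value tends to $g_1(e_n)$ as $\gamma\to\infty$. Apply Lemma \ref{zoom} and Fatou's lemma, letting $\lambda\to0$ and then $\gamma\to\infty$. This gives
\[ \sup_Q\Prob(L(Q+G)\le\eps)\ge\Prob\bigl(-(2B-1)\eps<g_1(e_n)<\eps\bigr). \]
The variable $g_1(e_n)$ is centered normal with variance $\smin^2$, and $B\ge\cB/d$. The first claim follows.

\medskip\noindent{\bf The general model.}
Let $E_j=H_{d_j}$ for $j\ge2$, and let $E_1$ be spanned by the orthogonal forms
\[ w_0=\varsigma x_n^2+x_2^2+\dots+x_{n-1}^2,\qquad w_1=x_1x_n+x_1^2. \]
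Their norms lie in $[1,\sqrt n]$, and $s_1(e_n)\le\varsigma$. On $S$ we have $w_0\ge\varsigma/10$ where $x_1^2\le0.9$, and $w_1\ge1/2$ elsewhere. So $c\varsigma/\sqrt n\le\smin\le\varsigma$. For $j\ge2$ let $a_j$ be centered Gaussian with covariance $(K^2/2)\mathrm{Id}$. These vectors have the required properties.

Put $K'=K/(6\sqrt n)$ and $\eps'=\eps/\varsigma$. Decreasing $\eps$ if necessary, we may assume $c_0B\sqrt{K'\eps'}\le1$. Since $K'c_0\ge1$, this gives $B^2\eps'\le K'$. Let $\pi_0=c_1c_0B\sqrt{K'\eps'}$, where $c_1$ is a small constant, and let
\[ \Phi(y)=\frac{y^2}{4(K'+\varsigma y)}. \]
On $[-K',K']$ we have $0\le\Phi\le K'/2$, $|\Phi'|\le5/2$, and $\Phi''\ge c/K'$.

Define $g_1=\pm(\xi_0w_0+\xi_1w_1)$ with an independent fair sign. With probability $1-\pi_0$, the pair $(\xi_0,\xi_1)$ is uniform on $[-K',K']^2$. With probability $\pi_0$, we set
\begin{equation}\label{special}
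\xi_0=\Phi(\xi_1)-B\eps'l+\eps'\xi,
\end{equation}
where $\xi_1$, $l$, $\xi$ are independent and uniform on $[-K',K']$, $\{0,\dots,B-1\}$, $(-1,1)$ respectively. Then $g_1$ is centered and $\|g_1\|_W\le K/2$. So it is sub-Gaussian with constant $K$.

Next we bound the density of $\theta_0\xi_0+\theta_1\xi_1$ under \eqref{special}, for a unit vector $\theta$. If $|\theta_0|\le1/10$, its derivative in $\xi_1$ is at least $1/2$ in absolute value, so the density is at most $1/K'$. Otherwise consider $\Phi(\xi_1)+(\theta_1/\theta_0)\xi_1$, and let $y_0$ be its minimum on $[-K',K']$. Since $\Phi''\ge c/K'$, its density at $y$ is at most $C(K'|y-y_0|)^{-1/2}$. After adding $\eps'\xi$, the density is at most $C(K'(|y-y_0|+\eps'))^{-1/2}$. Averaging over $l$ gives the bound
\[ \frac{C}{B\sqrt{K'\eps'}}\Bigl(1+\sum_{j=1}^B\frac1{\sqrt{Bj}}\Bigr)\le\frac{3C}{B\sqrt{K'\eps'}}. \]
So under the mixture, every such marginal has density at most $C/K'+Cc_1c_0$. This is at most $c_0/2$ when $c_1$ is small and $K'c_0$ is large. As $w_0$ and $w_1$ have norms at least $1$, the Anti-Concentration Property holds with constant $c_0$.

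Finally, apply Lemma \ref{zoom} with $f=K't^2/\varsigma$ and $A=B\eps$. Under \eqref{special} with the plus sign, the polynomial in that lemma is
\[ (K'/\varsigma+\xi_1)t^2+\xi_1t+\varsigma(\xi_0+B\eps'l). \]
Its critical value is $\varsigma(\xi_0+B\eps'l-\Phi(\xi_1))=\eps\xi$. By Fatou's lemma,
\[ \liminf_{\lambda\to0}\Prob(L(Q^\lambda+G)\le\eps)\ge\pi_0/2. \]
Since $B=\cB/2$ and $K'/\varsigma\ge cK/(n\smin)$, this proves the second claim. \qed

\end{document}
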